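# Excluding the 98–125 GeV Higgs scenario with LHC-13 data and the lifetime of the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the minimal supersymmetric standard model (MSSM), the LEP excess near 98 GeV can be attributed to the lighter CP-even Higgs boson $h$, with the heavier one $H$ at 125 GeV. This scenario was found to survive the 8 TeV data and to be hard to rule out even with $3000\ {\rm fb}^{-1}$. We test it analytically, without a parameter scan. Using the one-loop top–stop corrections and a variational bound on the tunnelling action, we show that a long-lived vacuum requires $M_{H^\pm}<160$ GeV for any $M_h$ and any mixing angle, and $M_{H^\pm}<147$ GeV if $h$ explains the LEP excess. These bounds hold for $\tan\beta\ge2.8$, stop masses above 500 GeV with a ratio up to ten, and arbitrary $\mu$ and $A_t$. Higgs coupling data then force a $t\to bH^+\to b\tau\nu$ rate above the ATLAS limit. Within a stated tolerance for the omitted corrections, this excludes $0.025\le\sin^2(\beta-\alpha)\le0.25$, which contains the whole scenario.

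## 1 Introduction

The MSSM has two CP-even Higgs bosons $h$ and $H$, a pseudoscalar $A$ and a charged pair $H^\pm$. The couplings of $h$ and $H$ to gauge bosons, relative to the Standard Model, are $s\equiv\sin(\beta-\alpha)$ and $c\equiv\cos(\beta-\alpha)$. LEP saw a $2.3\sigma$ excess in $e^+e^-\to Zb\bar b$ near 98 GeV [2], with a strength later estimated as $0.117\pm0.057$ [3]. It could be due to $h$ if $H$ is the 125 GeV boson [4].

Bhattacherjee et al. [1] call this the inclusive LEP–LHC Higgs (ILLH) scenario. Their scan found allowed points with $\mu\gtrsim7$ TeV and $M_{H^\pm}=160$–$200$ GeV, and they reported a stable or long-lived vacuum for two benchmarks. Their best projected direct signal was $2.6\sigma$ at the high luminosity LHC.

The closest other studies are the following.

- Barenboim et al. [5] argued against a 125 GeV $H$ using $B\to X_s\gamma$. The points of Ref. [1] evade that constraint through their large $\mu$.
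- Bechtle et al. [6] found a small viable region near alignment, in a fit with equal third-generation squark masses. The benchmarks of Refs. [6,7] use a very large $\mu$ to lift $M_{H^\pm}$ towards the top mass. Di-tau searches [8] have since strongly disfavoured such benchmarks.
- Vacuum decay into stop directions has been studied numerically [9,10]. Hollik, Weiglein and Wittbrodt [10] examined the benchmark planes of Ref. [7].

The MSSM explanation of the excess is therefore widely regarded as unlikely. However, scans and benchmarks cannot show that no tuned region remains. Here we derive an inequality that covers such regions and, to our knowledge, is new. It shows that the couplings needed to push $H^\pm$ out of top decays always destabilise the vacuum.

Sec. 2 lists the constraints and assumptions. Sec. 3 derives the mass bound, and Sec. 4 confronts it with LHC data. We conclude in Sec. 5.

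## 2 Relevant constraints and parameter space

### 2.1 The basic constraints

We keep the mass windows of Ref. [1], which include a 3 GeV theoretical uncertainty:

$$95<M_h/{\rm GeV}<101,\qquad 122<M_H/{\rm GeV}<128. \tag{1}$$

The ILLH scenario has $0.1<s^2<0.25$. We treat the larger range

$$0.025\le s^2\le0.25. \tag{2}$$

From LEP we use $M_{H^\pm}>80$ GeV [11] and $M_A>60$ GeV. The latter is a loose consequence of the $e^+e^-\to hA$ searches for $c^2\ge0.75$ [2].

### 2.2 Constraints from the LHC

Let $\kappa_i$ be the coupling modifiers of $H$, and $\lambda_{ij}=\kappa_i/\kappa_j$. These ratios do not depend on the total width. Table 1 lists the CMS measurements [12]. As in Ref. [1], we allow each to vary by $2\sigma$.

| Ratio (modulus) | Measured | Range used |
|---|---|---|
| $\lambda_{\tau Z}$ | $0.88\pm0.07$ | 0.74–1.02 |
| $\lambda_{bZ}$ | $0.99^{+0.11}_{-0.10}$ | 0.79–1.21 |
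| $\lambda_{tg}$ | $0.82\pm0.09$ | 0.64–1.00 |
| $\lambda_{Zg}$ | $1.10\pm0.09$ | 0.92–1.28 |

*Table 1: Coupling ratios at 13 TeV.*

We write $\lambda_f\equiv\lambda_{fZ}$. The last two rows give $0.5\le|\lambda_t|\le1.087$.

ATLAS [13] constrains $\mathcal B={\rm BR}(t\to bH^+)\,{\rm BR}(H^+\to\tau\nu)$. Its 95% C.L. limit falls from 0.27% to 0.02% over the range 80–160 GeV. We use only the loose envelope

$$\mathcal B<0.27\%\quad(80\text{–}130\ {\rm GeV}),\qquad \mathcal B<0.1\%\quad(130\text{–}160\ {\rm GeV}). \tag{3}$$

### 2.3 Constraint from the vacuum lifetime

A vacuum with bounce action $S<390$ decays well within the age of the universe [10]. We require $S\ge390$, which includes absolute stability. As in Ref. [10], we compute $S$ from the tree-level interactions. The quadratic terms are fixed by the physical masses.

### 2.4 The MSSM parameter space covered

We consider real, flavour-diagonal soft terms and assume that $H^\pm$ cannot decay to superpartners. We take $\tan\beta>1$ and leave $\mu$ and $A_t$ unrestricted. The stop masses $m_1\le m_2$ satisfy

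$$m_1\ge500\ {\rm GeV},\qquad r\equiv m_1/m_2\ge0.1. \tag{4}$$

This matches the range of Ref. [1], without its upper limit on the overall scale.

At the stop scale the top Yukawa coupling is $y\lesssim0.88/\sin\beta$. For $\tan\beta\ge2.8$, which Sec. 4.1 derives from the data, we therefore take

$$y^2\le0.9,\qquad g_3^2\le1.2,\qquad g^2\le0.43,\qquad g'^2\le0.14. \tag{5}$$

We write both doublets with the same hypercharge. After threshold corrections [14], the top couples to $H_u+\tan\theta_t\,H_d$, and $f=b,\tau$ couple to $H_d+\tan\theta_f\,H_u$. We neglect higher-dimension corrections to these couplings. We assume that the angles have their usual one-loop size:

$$|\eta|\le0.05,\quad \eta\equiv\tan(\theta_t+\theta_\tau);\qquad |\theta_\tau|\le0.02;\qquad |\theta_b|\le0.2. \tag{6}$$

Sec. 3.2 checks the dominant contribution to $\eta$.

## 3 Result

Suppose that $H$ is the observed boson, $\tan\beta\ge2.8$, and Eqs. (4) and (5) hold. We show that $S\ge390$ implies

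$$\boxed{M_{H^\pm}^2\le c^2M_h^2+s^2M_H^2+M_W^2+3400\ {\rm GeV}^2+\delta.} \tag{7}$$

The one-loop top–stop Yukawa correction is included to all orders in $v/m_1$, where $v=246$ GeV. The term $\delta$ stands for all other corrections to the mass relation, and it vanishes at the order to which we work. We discuss its size in Sec. 4.2.

For $\delta=0$ and $M_H=125.2$ GeV, Eq. (7) gives $M_{H^\pm}<160$ GeV for every $M_h$ and $s$. Under Eqs. (1) and (2) it gives $M_{H^\pm}<147$ GeV.

### 3.1 The Higgs mass splitting at one loop

Define the Higgs basis by $H_u=s_\beta H_1+c_\beta H_2$ and $H_d=c_\beta H_1-s_\beta H_2$, with

$$H_1=\Big(0,\ \frac{v+\phi_1}{\sqrt2}\Big),\qquad H_2=\Big(H^+,\ \frac{\phi_2+iA}{\sqrt2}\Big).$$

The mass eigenstates are $h=s\phi_1+c\phi_2$ and $H=c\phi_1-s\phi_2$. The $\phi_2\phi_2$ entry of the mass matrix is therefore $M_{22}^2=c^2M_h^2+s^2M_H^2$.

The stop trilinear coupling involves the combination

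$$\mathcal X=A_tH_u-\mu H_d=T_1H_1+T_2H_2,\qquad T_1=A_ts_\beta-\mu c_\beta,\quad T_2=A_tc_\beta+\mu s_\beta .$$

Let $k$ be the squared Euclidean loop momentum, and put $P_{Q,U}=k+m_{Q,U}^2$. Evaluating the determinant of the $(\tilde t_L,\tilde b_L,\tilde t_R)$ mass matrix gives the one-loop potential

$$V^{(1)}=\frac{3}{16\pi^2}\int k\,dk\left[\ln\Big(\Pi-\frac{y^4\Omega}{P_Q}\Big)-2\ln\big(k+y^2|H_u|^2\big)\right], \tag{8}$$

where

$$\Pi=(P_Q+y^2|H_u|^2)(P_U+y^2|H_u|^2)-y^2|\mathcal X|^2,\qquad \Omega=|H_u|^2|\mathcal X|^2-|H_u^\dagger\mathcal X|^2 .$$

In the vacuum, $\Pi=(k+m_1^2)(k+m_2^2)$.

The $H_2^\dagger H_2$ terms in $|H_u|^2$ and $|\mathcal X|^2$ shift $M_{22}^2$, $M_A^2$ and $M_{H^\pm}^2$ equally. Only three terms split these masses:

$$|H_u|^2\supset\sigma v\phi_2,\qquad |\mathcal X|^2\supset T_1T_2v\phi_2,\qquad \Omega=\tfrac12\mu^2v^2|H^+|^2,$$

where $\sigma=s_\beta c_\beta$. Differentiating Eq. (8) twice and adding the tree-level terms, we find

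$$M_A^2-M_{22}^2=-4\sigma^2M_Z^2+Ky^4\left[T_1^2T_2^2J-2\sigma T_1T_2I-\sigma^2\ln\frac{m_1^2m_2^2}{m_t^4}\right], \tag{9}$$

$$M_{H^\pm}^2-M_A^2=M_W^2-\frac{Ky^4\mu^2}{2}\int_0^\infty\frac{k\,dk}{P_Q\Pi}\le M_W^2. \tag{10}$$

Here $K=3v^2/16\pi^2=1152\ {\rm GeV}^2$, and

$$I=\int_0^\infty\frac{dk}{\Pi}=\frac{\ln r^{-2}}{m_2^2(1-r^2)},\qquad J=\int_0^\infty\frac{k\,dk}{\Pi^2}=\frac{j(r)}{m_2^4},$$

$$j(r)=\frac{1}{(1-r^2)^2}\left[\frac{1+r^2}{1-r^2}\ln r^{-2}-2\right]. \tag{11}$$

For degenerate stops, Eq. (9) reproduces Eq. (16) of Ref. [6].

We need two properties of these functions. First, the integral for $J$ shows that $j$ decreases with $r$. Second, with $\ell=\ln(1/r)$,

$$\frac{I^2}{J}=\frac{2\ell^2}{\ell\coth\ell-1}=\Big[\sum_{n\ge1}\frac1{\ell^2+\pi^2n^2}\Big]^{-1}<7.9. \tag{12}$$

The last step holds because the expression increases with $\ell$ and equals 7.86 at $r=0.1$.

### 3.2 An upper bound on the bounce action

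Consider field configurations that approach the false vacuum at infinity, where $V=0$. Let $E_K$ and $E_V$ be their kinetic and potential integrals. The least bounce action is the minimum of $E_K^2/(4|E_V|)$ over configurations with $E_V<0$ [15]. Every trial configuration thus bounds $S$ from above.

Choose a unit vector $n=(n_u,n_d)$ and a sign $\epsilon=\pm1$, and set

$$H^0_{u,d}=\frac{v_{u,d}+\epsilon\,n_{u,d}\,\varphi}{\sqrt2},\qquad \tilde t_L=\frac{q}{\sqrt2},\qquad \tilde t_R=\frac{\epsilon\,u}{\sqrt2}.$$

The integral $E_K$ is independent of $\epsilon$, and for one of the two signs $E_V$ is at most its average over $\epsilon$. We may therefore drop all terms odd in $\epsilon$. With a suitable sign of $q$, the remaining potential is $V_2+V_3+V_4$, where

$$V_2=\tfrac12\big(m_{LL}^2q^2+m_{RR}^2u^2+m_n^2\varphi^2\big),\qquad V_3=-\frac{y}{\sqrt2}|T_n|\,\varphi qu,$$

$$\begin{aligned}V_4={}&\frac{y^2}{4}\Big[q^2u^2+\frac{1+\gamma}{2}\varphi^2(q^2+u^2)\Big]+\frac{g_3^2}{24}(q^2-u^2)^2\\&+\frac{g^2}{32}(\gamma\varphi^2-q^2)^2+\frac{g'^2}{32}\Big(\gamma\varphi^2+\frac{q^2-4u^2}{3}\Big)^2.\end{aligned} \tag{13}$$

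Here $T_n=A_tn_u-\mu n_d$ and $\gamma=n_u^2-n_d^2$. Since $H$ is the heavier CP-even state, $m_n^2\le M_H^2$ in every direction $n$. No heavy Higgs mass is available to suppress tunnelling.

Let $m_+^2\ge m_-^2$ be the two diagonal entries of the stop mass matrix. We give $\varphi$ and these two stops squared amplitudes in the ratio $x_h:x:1$, with $x\le1$ and $x_h\le2(1+x)$. We use only directions with $\gamma\le0$.

To bound $V_4$, first raise $y^2$ to 0.9. Then Eq. (5) gives

$$V_4(\gamma)-V_4(0)\le|\gamma|\,x_h\big[(0.027-0.1125)(1+x)+0.018\,x_h\big]\le0 .$$

For either ordering of the stops it follows that

$$V_4\le Q\equiv0.225\Big[x+\tfrac12x_h(1+x)\Big]+0.05(1-x)^2+0.018. \tag{14}$$

Now multiply all three amplitudes by $a\,e^{-R^2}$, where $R$ is the Euclidean radius. The Gaussian integrals give

$$E_K=\frac{\pi^2a^2}{2}(1+x+x_h),\qquad E_V=\pi^2\Big(\frac{a^2V_2}{4}+\frac{a^3V_3}{9}+\frac{a^4V_4}{16}\Big).$$

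The best amplitude is $a=9V_2/(2|V_3|)$, which yields

$$\frac{\pi^2}{S}\ge\frac{1}{(1+x+x_h)^2}\left[\frac{16}{81}\,\frac{y^2T_n^2\,x\,x_h}{x\,m_+^2+m_-^2+x_hM_H^2}-Q\right]. \tag{15}$$

Let $\mathcal T$ be the maximum of $y^2T_n^2$ over directions with $\gamma\le0$. Since $\pi^2/390<0.0254$, a long-lived vacuum requires

$$\mathcal T\le G\,\big(x\,m_+^2+m_-^2+x_hM_H^2\big),\qquad G=\frac{81}{16}\,\frac{Q+0.0254(1+x+x_h)^2}{x\,x_h}. \tag{16}$$

To express this through the mass eigenvalues, write $m_+^2=m_2^2-d$ and $m_-^2=m_1^2+d$. Then $0\le d\le(m_2^2-m_1^2)/2$ and

$$d\,(m_2^2-m_1^2-d)=\tfrac12y^2v^2T_1^2\le\tfrac12y^2v^2(|A_t|+|\mu|)^2\le v^2\mathcal T .$$

Hence $d\le2v^2\mathcal T/(m_2^2-m_1^2)$. We also have $M_H^2<0.066\,m_1^2$ and $2v^2<0.486\,m_1^2$. Solving Eq. (16) for $\mathcal T$ gives

$$\frac{\mathcal T}{m_2^2}\le N(r)\equiv\frac{G\,[x+(1+0.066\,x_h)r^2]}{1-0.486\,G(1-x)\,r^2/(1-r^2)}, \tag{17}$$

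provided the denominator is positive. For $x=1$ the denominator is 1.

The function $N$ increases with $r$, while $j$ decreases. On any interval $[r_-,r_+]$ we therefore have $\mathcal T\sqrt J\le N(r_+)\sqrt{j(r_-)}$. Table 2 covers the range (4) using three trial directions.

| $[r_-,r_+]$ | $(x,x_h)$ | $G$ | $N(r_+)$ | $\sqrt{j(r_-)}$ |
|---|---|---|---|---|
| [0.76, 1] | (1, 3) | 2.621 | 5.761 | 0.530 |
| [0.55, 0.76] | (1, 3) | 2.621 | 4.435 | 0.692 |
| [0.40, 0.55] | (1, 3) | 2.621 | 3.571 | 0.868 |
| [0.33, 0.40] | (1, 3) | 2.621 | 3.124 | 0.978 |
| [0.27, 0.33] | (0.5, 2.5) | 3.934 | 2.793 | 1.095 |
| [0.21, 0.27] | (0.5, 2.5) | 3.934 | 2.489 | 1.242 |
| [0.17, 0.21] | (0.5, 2.5) | 3.934 | 2.270 | 1.365 |
| [0.13, 0.17] | (0.2, 2) | 7.912 | 2.027 | 1.516 |
| [0.10, 0.13] | (0.2, 2) | 7.912 | 1.831 | 1.660 |

*Table 2: Values of Eqs. (11), (16) and (17), rounded upwards.*

In every row the product of the last two entries is below 3.1. Thus

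$$y^2T_n^2\sqrt J\le3.1\qquad\text{whenever } n_u^2\le\tfrac12 . \tag{18}$$

This result also supports Eq. (6). For stops of equal mass $m$, the gluino loop gives $|\theta_t|\le0.57\,(2\alpha_s/3\pi)\,|\mu|/m$ for any gluino mass. The first row of Table 2 gives $y|\mu|<2.41\,m$, so $|\theta_t|\lesssim0.034$.

### 3.3 A light charged Higgs boson

Put $X=y^2|T_1T_2|\sqrt J$. In Higgs-basis components, $T_n=n_1T_1+n_2T_2$. We drop the negative logarithmic term of Eq. (9) and distinguish two cases.

**Case $T_1T_2\ge0$.** Take $(n_u,n_d)=(1,-1)/\sqrt2$, so that $n_{1,2}=(s_\beta\mp c_\beta)/\sqrt2$. Then

$$T_n^2\ge4n_1n_2T_1T_2=2|\cos2\beta|\,T_1T_2,$$

and Eq. (18) gives $X\le1.55/|\cos2\beta|$. The term containing $I$ in Eq. (9) is non-positive, so

$$M_A^2-M_{22}^2\le\frac{2768\ {\rm GeV}^2}{1-\sin^22\beta}-M_Z^2\sin^22\beta\le2768\ {\rm GeV}^2 .$$

The last inequality holds for $\sin^22\beta\le0.66$, and hence for $\tan\beta\ge2$.

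**Case $T_1T_2<0$.** Take $(n_1,n_2)=(1,-1)/\sqrt2$, for which $n_u^2=(1-\sin2\beta)/2\le1/2$. Then $T_n^2\ge2|T_1T_2|$, so $X\le1.55$. Maximising over $\sigma$ and using Eq. (12),

$$\begin{aligned}M_A^2-M_{22}^2&\le KX^2+2\sigma Ky^2X\frac{I}{\sqrt J}-4\sigma^2M_Z^2\\&\le KX^2\Big(1+\frac{Ky^4}{4M_Z^2}\frac{I^2}{J}\Big)<3400\ {\rm GeV}^2 .\end{aligned}$$

In both cases, adding Eq. (10) establishes Eq. (7).

### 3.4 Benchmark points

Eq. (15) can be applied directly to the two benchmarks of Ref. [1]. We take $(x,x_h)=(1,3)$, $\gamma=0$ and any $y^2$ between 0.6 and 0.9.

| Point | $A_t+\mu$ (TeV) | $m_+^2+m_-^2+3M_H^2$ (TeV²) | $M_{H^\pm}$ (GeV) | Bound |
|---|---|---|---|---|
| BP1 | 16.38 | 10.2 | 192 | $S<70$ |
| BP2 | 16.17 | 12.3 | 175 | $S<90$ |

*Table 3: Bounce actions for the benchmarks of Ref. [1], from their soft masses.*

Both vacua are short-lived. Using the stop masses tabulated in Ref. [1] instead of the soft masses lowers the bounds further.

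This disagrees with the stability reported there from the code Vevacious, and we have not traced the source of the difference. Both points also violate the traditional stability condition $A_t^2<3(m_Q^2+m_U^2)$.

## 4 Exclusion with the 13 TeV data

### 4.1 Indirect search: Higgs coupling measurements

A fermion couples to $H_1+\zeta_fH_2$ with Standard Model strength, where

$$\zeta_t=\cot(\beta+\theta_t),\qquad \zeta_{b,\tau}=-\tan(\beta-\theta_{b,\tau}).$$

With $\xi=s/c$, the measured ratios are $\lambda_f=1-\xi\zeta_f$. The tangent addition formula gives

$$1+\zeta_t\zeta_\tau=\eta\,(\zeta_t-\zeta_\tau). \tag{19}$$

Multiplying by $\xi^2$, we obtain

$$\xi^2=-(\lambda_t-1)(\lambda_\tau-1)+\eta\,\xi\,(\lambda_\tau-\lambda_t). \tag{20}$$

For $\eta=0$ this is the pattern relation of Ginzburg, Krawczyk and Osland [16]. The threshold corrections enter it without a $\tan\beta$ enhancement.

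For $\tan\beta>1$ and $s^2\le0.25$, the ratio $\lambda_t$ is positive. Suppose that $\lambda_\tau$ is positive too. Table 1 and Eq. (20) then leave three possibilities:

- If $\lambda_\tau\le1\le\lambda_t$, then $\xi^2\le0.26\times0.087+0.05\times0.347\,|\xi|$.
- If $\lambda_t\le1\le\lambda_\tau$, then $\xi^2\le0.02\times0.5+0.05\times0.52\,|\xi|$.
- If both lie on the same side of 1, then $\xi^2\le0.05\times0.5\,|\xi|$.

Each gives $|\xi|<0.16$, that is $s^2<0.025$. Throughout the range (2), the tau coupling must therefore have the wrong sign. This regime is known from two-doublet models [17].

Put $z=-\zeta_\tau$, which is positive by Eq. (6). Then

$$z=\frac{1+|\lambda_\tau|}{|\xi|},\qquad 3<z<12.7,\qquad 2.8<\tan\beta<17.1. \tag{21}$$

For $s^2>0.1$ the range narrows to $\tan\beta<7$, which contains both benchmarks of Ref. [1].

The bottom coupling has the wrong sign as well. A positive $\lambda_b$ would need $|\zeta_b|/z\le0.21/1.74<0.13$. However, $|\theta_b-\theta_\tau|\le0.22$ implies

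$$\frac{|\zeta_b|}{z}\ge\frac{1-0.224/z}{1+0.224\,z}>0.24 .$$

With $\lambda_b<0$, Table 1 and Eq. (19) give

$$0.886\,z\le|\zeta_b|\le1.28\,z,\qquad \zeta_t=\frac{1-\eta z}{z+\eta}\ge\frac{1-0.05z}{z+0.05}. \tag{22}$$

### 4.2 Direct search: top quark decays

The same $\zeta_f$ determine the couplings of $H^\pm$. We abbreviate $M=M_{H^\pm}$ and use $m_t=172.5$ GeV. The running masses at the top scale are $\bar m_t=163$ GeV and $\bar m_b=\rho\,\bar m_t$, with $\rho=0.0165$.

**Production.** At leading order,

$$\frac{\Gamma(t\to bH^+)}{\Gamma(t\to bW^+)}=\frac{\bar m_t^2}{0.879\,m_t^2}\,YF\ge YF,\qquad Y=\zeta_t^2+\rho^2\zeta_b^2,\quad F=\Big(1-\frac{M^2}{m_t^2}\Big)^2, \tag{23}$$

where 0.879 is the phase-space factor of $t\to bW$. Eq. (22) and the Cauchy–Schwarz inequality give

$$\sqrt Y\ge0.6\,\zeta_t+0.8\times0.0146\,z\ge0.137,$$

$$z\sqrt Y\ge0.93\times0.983\,(1-0.05z)+0.367\times0.0146\,z^2\ge0.816 .$$

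In each line the last step is a minimisation over $z$. Thus $Y\ge0.0187$ and $Yz^2\ge0.66$. Eqs. (21) and (22) also give $Y<0.16$.

**Decay.** We take $M\le153$ GeV and express widths in units of $m_\tau^2M/(8\pi v^2)$. The $\tau\nu$ width is then $z^2$. The modes $c\bar s$, $c\bar b$ and $\mu\nu$ together contribute less than $0.05z^2+0.2$.

The three-body modes [18] are bounded by integrating over the mass of the virtual particle. For $t^*\bar b$, put $k_t=m_t^2/M^2$ and use $(k_t-w)^2\ge4(k_t-1)(1-w)$:

$$\Gamma_{t^*\bar b}\le\frac{3\bar m_t^2m_t^2\,Y}{16\pi^2v^2m_\tau^2}\int_0^1\frac{w(1-w)^2\,dw}{(k_t-w)^2}\le\frac{78.5\,Y}{24(k_t-1)}<13\,Y. \tag{24}$$

Next consider a neutral scalar $\phi$ of mass $m=M-\Delta$, with full gauge coupling to $H^\pm W^\mp$. Its contribution is

$$\begin{aligned}\Gamma_{\phi W^*}&=\frac{\Gamma_WM_W}{2\pi m_\tau^2M^4}\int_0^{\Delta^2}\frac{\big[((M+m)^2-p^2)(\Delta^2-p^2)\big]^{3/2}}{(M_W^2-p^2)^2}\,dp^2\\&\le\frac{\Gamma_W(M+m)^3\Delta^5}{5\pi m_\tau^2M_W^3M^4}\left[\frac57+\frac{2/7}{(1-\Delta^2/M_W^2)^2}\right].\end{aligned} \tag{25}$$

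In the second line we dropped $p^2$ against $(M+m)^2$ and bounded the convex propagator factor by its chord.

The states $h$ and $H$ enter with weights $c^2$ and $s^2$, so their sum is bounded by Eq. (25) at $m=95$ GeV. For $A$ we use Eq. (10) and $M_A>60$ GeV. The two contributions are then below 0.4 and 1.1 for $M\le135$ GeV, and below 2.91 and 0.07 for $135\le M\le153$ GeV. The branching ratio $B_\tau={\rm BR}(H^+\to\tau\nu)$ therefore obeys

$$\frac1{B_\tau}\le1.05+\frac{3.2+13Y}{z^2}. \tag{26}$$

**The minimum signal.** Combining Eqs. (23) and (26),

$$\frac{F}{\mathcal B}\le\frac{1.05}{Y}+\frac{3.2}{Yz^2}+\frac{13}{z^2}+\frac{F}{B_\tau},\qquad F<0.62. \tag{27}$$

For $z\ge5$, the right side is below $56.2+4.9+0.6+0.8=62.5$, and Eq. (21) gives $s^2<0.141$. For $z\le5$, we have $Y\ge0.66/25$, and the right side is below $39.8+4.9+1.5+1.1=47.3$. Inserting the mass bound (7) gives Table 4.

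| Region | Lower bound on $\mathcal B$ | Largest $M$ at $\delta=0$ | $\mathcal B$ at $\delta=0$ | $\mathcal B$ at $\delta=1300\ {\rm GeV}^2$ |
|---|---|---|---|---|
| $z\ge5$ | $0.016\,F$ | 144.7 GeV | $>0.14\%$ | $>0.10\%$ |
| $z\le5$ | $0.021\,F$ | 147.0 GeV | $>0.15\%$ | $>0.11\%$ |

*Table 4: Minimum top decay signal for a long-lived vacuum.*

For $M\le130$ GeV these bounds give $\mathcal B>0.29\%$, which violates the first limit in Eq. (3). For larger $M$, Table 4 violates the second. **No point satisfying Eqs. (1), (2) and (4)–(6) survives, provided $\delta\le1300\ {\rm GeV}^2$.**

We have not computed $\delta$. It contains gauge, bottom and tau loops, momentum dependence and higher orders. The natural sizes of its one-loop parts are $Kg^2y^2\approx450\ {\rm GeV}^2$ and $Ky^2y_b^2\ln(m_1m_2/m_t^2)$. For TeV-scale stops, the latter is below $100\ {\rm GeV}^2$ at $\tan\beta=7$ and about $400\ {\rm GeV}^2$ at $\tan\beta=17$. Our tolerance corresponds to an error of 6 GeV in $M_h$, on top of the 3 GeV already allowed in Eq. (1).

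The tolerance is limited mainly by the loose envelope (3). Reaching $M=160$ GeV would need $\delta\gtrsim4000\ {\rm GeV}^2$, more than the largest possible stop contribution. At that mass the constants 3.2 and 13 in Eq. (26) become 7.7 and 21. The signal is then still above 0.028%, compared with the 0.02% reached by ATLAS.

## 5 Summary and conclusions

We have tested the MSSM explanation of the LEP excess without a scan, and without input from flavour physics or dark matter. The analysis uses one-loop top–stop corrections to the masses, tree-level tunnelling and the assumptions of Sec. 2.4. It does not address CP violation, stop mass ratios above ten, or singlet extensions.

- If the 125 GeV boson is the heavier CP-even state, a long-lived vacuum implies Eq. (7). The charged Higgs boson is then lighter than 160 GeV, and lighter than 147 GeV in the ILLH scenario.
- The benchmarks of Ref. [1] have bounce actions below 70 and 90, far short of the required 390.
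- For $\sin^2(\beta-\alpha)\ge0.025$, the coupling data require wrong-sign tau and bottom couplings. This forces a top decay signal above 0.14%, which ATLAS excludes.
- A 95–101 GeV MSSM scalar must therefore have $\sin^2(\beta-\alpha)<0.025$. This is ten times below the LEP bound used in Ref. [1] and four times below the lower edge of the ILLH range. The exclusion needs no high luminosity data.
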